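\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\sub}{\sqsubseteq}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\RotR}{\Rot_{\IR}}

\title{Sets of periods for maps of graphs with one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the sets of periods of continuous self maps of the graph
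$\sigma$, a circle with a segment attached. No assumption is made on the
degree, on the branching point or on the existence of fixed points. The list
contains sets that cannot be assembled from those of circle maps and tree
maps, and both halves of a conjecture of Alsed\`a and Ruette fail.

We also extend Misiurewicz's theorem on circle maps to every graph with one
loop. If the graph has at most $e$ endpoints and the map has no periodic point
of period at most $e^2(e+5)^2$, then its periods and their rotation numbers
are exactly those of a circle map with the same rotation interval.
\end{abstract}

\section*{Introduction}

Sharkovskii's theorem \cite{Sha} lists the sets of periods of the continuous
self maps of an interval. To obtain such a list for other one-dimensional
spaces is a central problem of combinatorial dynamics. It was solved for stars
by Alsed\`a, Llibre and Misiurewicz \cite{ALMY} and Baldwin \cite{Bal}, and
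general trees were treated by Alsed\`a, Juher and Mumbr\'u \cite{AJM}. For the
circle the answer is due to Block, Guckenheimer, Misiurewicz and Young
\cite{BGMY}, Block \cite{Blo} and, in degree one, Misiurewicz \cite{Mis}, who
read the periods from the rotation interval. For arbitrary graphs, Blokh
\cite{Blokh} described the sets of periods up to finite sets.

The simplest graph that has both a loop and a branching point is $\sigma$.
Leseduarte and Llibre \cite{LL} found the sets of periods of those maps of
$\sigma$ that can be studied without rotation numbers. With the remaining maps
in view, Alsed\`a and Ruette \cite{AR} built a rotation theory for graphs with
one loop, which was pursued in \cite{Ru1,Ru2}. They applied it to $\sigma$ in
\cite{AR2}, where they settled the case in which the rotation interval has an
integer in its interior and proposed a tentative general answer
\cite[Conjecture~A]{AR2}. The main obstacle already appears in \cite{AR}. A
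rational $p/q$ inside the rotation interval gives all large multiples of $q$
as periods, but the small multiples may be missing.

In this paper we complete the classification for $\sigma$
(Theorem~\ref{theo:sigma}). The sets of periods are of three kinds:
\begin{itemize}
\item the set of periods of a map of the 3-star, possibly together with all
the integers from some point on;
\item the set of periods of a degree one circle map, possibly together with
that of an interval map;
\item the set of periods of an interval map with the period $1$ removed,
together with all the integers from some point on.
\end{itemize}
The first kind is the one found in \cite{LL}, and we use that theorem for the
maps it covers. Our contribution is the treatment of all the other maps.

Our second result concerns every graph with one loop
(Theorem~\ref{theo:loop}). If the map has no periodic point of period below a
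bound that depends only on the number of endpoints, then Misiurewicz's theorem
holds for it without any exceptional period. In particular this applies to all
transitive degree one maps whose rotation interval avoids a fixed finite set
of rationals modulo~$1$. Some hypothesis of this type is necessary
(Example~\ref{ex:resonant}).

Section~\ref{sec:not} fixes the notation and collects the results that we
quote. In Section~\ref{sec:cycles} we construct periodic orbits that are
ordered like those of a rotation, although they may leave the loop.
Section~\ref{sec:loop} deals with general graphs with one loop and
Section~\ref{sec:sigma} with $\sigma$. Section~\ref{sec:ex} contains the maps
that realise the sets of our list, and some counterexamples.

\section{Notation and elementary facts}\label{sec:not}

\subsection{Interval, star and circle maps}

We write $\IN=\{1,2,\dots\}$ and $\IN_{\ge N}=\{n\in\IN: n\ge N\}$, which is
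empty if $N=\infty$. The set of periods of a map $f$ is $\Per(f)$. For
$s\in\IN\cup\{2^\infty\}$, let $\Sh(s)$ be the set of integers that equal or
follow $s$ in the ordering
\[
3,5,7,\dots,2\cdot3,2\cdot5,\dots,4\cdot3,4\cdot5,\dots,2^\infty,\dots,4,2,1.
\]
These \emph{Sharkovskii tails} are the sets of periods of interval maps.

A \emph{3-star set} is the set of periods of a continuous self map of the
3-star. By \cite{Bal}, these are the unions of a Sharkovskii tail with one of
the sets $\{1\}$, $3\Sh(s)$ or $3\IN\cup W$, where
$W\subset\IN_{\ge4}\setminus3\IN$ is such that $im+3j\in W\cup3\IN$ for all
$m\in W$ and $i,j\in\IN$.

For $c\le d$ let $M(c,d)$ be the set of $n\in\IN$ such that $c<k/n<d$ for some
$k\in\IZ$. Set $\Lambda(\alpha,E)=qE$ if $\alpha=p/q$ in lowest terms, and
$\Lambda(\alpha,E)=\emptyset$ if $\alpha$ is irrational. By \cite{Mis}, the
sets of periods of degree one circle maps with rotation interval $[c,d]$ are
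exactly the sets
\begin{equation}\label{eq:circle}
\Lambda(c,\Sh(s_c))\cup M(c,d)\cup\Lambda(d,\Sh(s_d)).
\end{equation}
We call them \emph{circle sets}.

\subsection{Liftings and rotation numbers}

Let $\Gamma$ be a finite connected graph with exactly one loop and at most $e$
endpoints, where $e\ge1$. Its universal covering is an infinite tree $T$. As
in \cite{AR}, we identify the preimage of the loop with $\IR$, we write
$x\mapsto x+1$ for the covering translation, and we let $r\colon T\to\IR$ be
the natural retraction. A point $x\in\IR$ is a \emph{branching point} if
$r^{-1}(x)\ne\{x\}$. We write $[x,y]$ for the arc joining $x,y\in T$, and
$[x,+\infty)$, $(-\infty,x]$ for the rays from $x$ to the two ends of $\IR$.
The natural retraction of $T$ onto a closed subtree $I$ is denoted by $\pi_I$.

Let $F\colon T\to T$ be continuous and of degree one, that is,
$F(x+1)=F(x)+1$. A point $x$ is \emph{periodic} if $F^n(x)\in x+\IZ$ for some
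$n\ge1$, and the least such $n$ is its period. Periodic orbits are taken
modulo~$1$. We speak of \emph{true} periodic points when $F^n(x)=x$. The
rotation number of $x$ is $\lim rF^n(x)/n$, when it exists. The set of
rotation numbers of points of $\IR$ is $\RotR(F)$, and $\Per(\alpha,F)$ is the
set of periods of the periodic points with rotation number $\alpha$. For $p/q$
in lowest terms,
\begin{equation}\label{eq:true}
\Per(p/q,F)=q\cdot\{\text{periods of the true periodic points of }F^q-p\}.
\end{equation}
The \emph{core} of $F$ is the closure of $\bigcup_{n\ge0}F^n(\IR)$.

\begin{theo}[{\cite[Subsection~1.3, Proposition~2.3, Theorems~3.1, 5.7 and
5.18]{AR}}]\label{theo:AR}\
\begin{enumerate}[(a)]
\item $\RotR(F)$ is a non empty compact interval $[c,d]$. Every rational in
$(c,d)$ is the rotation number of a periodic point in $\IR$. Every rational in
$[c,d]$ is the rotation number of a periodic point in the core.
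\item The core is an invariant subtree, and the rotation numbers of its points
lie in $[c,d]$.
\item The rotation interval of $rF^n|_\IR$ is contained in $[nc,nd]$. Every
$\alpha$ in the rotation interval of $rF|_\IR$ is the rotation number of an
$F$-orbit contained in $\IR$. If $\alpha=p/q$ in lowest terms, this orbit can
be taken periodic of period $q$.
\item If $x<y$ in $\IR$, $rF(x)\le x$ and $rF(y)\ge y$, then $F$ has a fixed
point.
\end{enumerate}
\end{theo}

From now on $[c,d]$ always denotes $\RotR(F)$. We shall often assume that
\begin{equation}\tag{P}
\text{every periodic point of $F$ has its rotation number in $[c,d]$.}
\end{equation}
This holds when $F$ is restricted to its core.

\begin{defi}
The map $F$ is \emph{circle-like} if it satisfies (P) and, for $p/q$ in lowest
terms, $\Per(p/q,F)=q\IN$ when $c<p/q<d$, while $\Per(p/q,F)$ is $q$ times a
Sharkovskii tail when $p/q\in\{c,d\}$. Its set of periods then has the form
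\eqref{eq:circle}.
\end{defi}

\subsection{Two ways of finding periodic points}

We use two partial orders on $T$:
\[
x\pre y\iff y\in[x,+\infty),\qquad\qquad x\sub y\iff x\in(-\infty,y].
\]
If $x\in\IR$, then $y\pre x$ means $r(y)\le x$, and $x\sub y$ means
$x\le r(y)$. If $x\notin\IR$, both relations mean that $x\in[r(y),y]$. In that
case we say that $y$ is \emph{above} $x$ and that $x$ is \emph{below} $y$;
equality is allowed. Reversing the orientation of $\IR$ turns $x\pre y$ into
$y\sub x$. The words ``by symmetry'' refer to this reversal.

Let $H\colon T\to T$ be continuous of degree one. By connectedness,
\[
H([x,+\infty))\supset[H(x),+\infty),\qquad H((-\infty,x])\supset(-\infty,H(x)].
\]
We call $x$ a \emph{left point} of $H$ if $H(x)\pre x$, and a \emph{right
point} if $x\sub H(x)$. Outside $\IR$ the two notions coincide.

\begin{lemm}\label{lem:lr}\
\begin{enumerate}[(a)]
\item If $x\in H([x,+\infty))$ for some $x$, then $H$ has a left point. If
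$x\in H((-\infty,x])$ for some $x$, then $H$ has a right point.
\item If $H$ has a left point and a right point, then it has a fixed point.
\item Assume (P) and let $t\in\IN$, $k\in\IZ$. If $F^t-k$ has a left point,
then $k/t\ge c$. If it has a right point, then $k/t\le d$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (a), take a preimage of $x$ in the ray.

If both points in (b) lie in $\IR$, translate one of them and use
Theorem~\ref{theo:AR}(d). Otherwise $H(x)$ is above $x$ for some $x\notin\IR$.
The points above $x$ form a finite tree $I$, so $\pi_IH|_I$ has a fixed point.
It is fixed by $H$, because $\pi_I(T\setminus I)=\{x\}$ and $H(x)\in I$.

For (c), let $H=F^t-k$ have a left point. If it also has a right point, use
(b) and (P). If not, then $rH(x)<x$ on $\IR$, and Theorem~\ref{theo:AR}(c)
gives $tc-k<0$. The other statement follows by symmetry.
\end{proof}

\begin{lemm}\label{lem:free}
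Let $I=[u,v]\subset\IR$, $u<v$, have no branching point in its interior.
\begin{enumerate}[(a)]
\item If $I$ contains a true periodic orbit of $H$ of period $j$, then $H$ has
true periodic points of all periods in $\Sh(j)$.
\item If $rH(u)\le u$, $rH(v)\le u$ and $rH(z)\ge v$ for some $z\in I$, then
$H$ has true periodic points of all periods.
\end{enumerate}
\end{lemm}

\begin{proof}
A periodic orbit of the interval map $g=\pi_IH|_I$ that avoids $u$ and $v$ is
an orbit of $H$. In (a) we may assume that $j\ge2$ and shrink $I$ so that $u$
and $v$ belong to the given orbit; then Sharkovskii's theorem applies. In (b)
we have $g(u)=g(v)=u$ and $g(z)=v$. So $g$ has all periods, its orbits of
period at least $2$ avoid $u$ and $v$, and it has a fixed point in $(z,v)$.
\end{proof}

\section{Ordered cycles}\label{sec:cycles}

In this section we find a substitute for the twist orbits of circle maps
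\cite[Section~3.7]{ALM}. As in Aubry--Mather theory, the order comes from a
minimality property. Throughout the section we assume (P), and that
\begin{equation}\tag{N}
[c,d]\text{ contains no fraction with denominator at most }e.
\end{equation}

\begin{defi}
A \emph{lower cycle} of type $(n,m)\in\IN\times\IZ$ is a sequence
$(x_i)_{i\in\IZ}$ in $T$ with $x_{i+n}=x_i+m$ and $F(x_i)\pre x_{i+1}$ for all
$i$. Its \emph{length} is $n$ and its \emph{slope} is $\rho=m/n$. We identify
it with the set $X=\{x_i+k: i,k\in\IZ\}$. It is \emph{ordered} if
\[
\theta(x_i+k)=i\rho+k
\]
defines a function on $X$ such that $x\pre y$ implies
$\theta(x)\le\theta(y)$. Symmetrically, an \emph{upper cycle} satisfies
$x_{i+1}\sub F(x_i)$, and it is ordered if $x\sub y$ implies
$\theta(x)\le\theta(y)$.
\end{defi}

A periodic orbit is both a lower and an upper cycle. By
Lemma~\ref{lem:lr}(a), a lower cycle of type $(n,m)$ exists if and only if
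$F^n-m$ has a left point. So all lower cycles have slope at least $c$.

\begin{prop}\label{prop:ordered}
For every $\alpha\in(c,d)$ there is a periodic orbit with rotation number less
than $\alpha$ which is an ordered lower cycle. There is also one with rotation
number greater than $\alpha$ which is an ordered upper cycle.
\end{prop}

The proof needs two lemmas.

\begin{lemm}\label{lem:minimal}
A lower cycle is ordered if its slope is $c$, or if it is a shortest lower
cycle of slope less than some given $\alpha$.
\end{lemm}

\begin{proof}
It suffices to show that $x_j\pre x_i+k$ implies $(j-i)\rho\le k$; this also
shows that $\theta$ is well defined. By periodicity we may assume that
$0\le j-i<n$. The case $j=i$ is clear. Otherwise $x_i,\dots,x_{j-1}$ generate
a shorter lower cycle, of type $(j-i,k)$. Under either hypothesis its slope is
at least $\rho$.
\end{proof}

A \emph{top} of a cycle $X$ is a point of $X\setminus\IR$ with no other point
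of $X$ above it. Distinct tops lie below distinct endpoints of $T$, so there
are at most $e$ tops modulo $1$.

Let $X$ be an ordered lower cycle. A point $x\in X$ is \emph{hidden by}
$y\in X\setminus\IR$ if $x\sub y$ and $\theta(y)\le\theta(x)$. It is then also
hidden by any top above $y$. A point that is not hidden is \emph{visible}.
Every point of $X\setminus\IR$ hides itself. Hence a visible point $x$ lies in
$\IR$, and
\begin{equation}\label{eq:visible}
y\in X\text{ and }\theta(y)<\theta(x)\quad\Longrightarrow\quad r(y)<x.
\end{equation}

\begin{lemm}\label{lem:visible}
Let $X$ be an ordered lower cycle. Either $X\subset\IR$ and all its points are
visible, or there is a top $x_i$ such that $x_{i-1}$ is visible.
\end{lemm}

\begin{proof}
Suppose the contrary, and let $y=x_i+k$ be any top. Then $x=x_{i-1}+k$ is
hidden by a top $y'$. Since $F(x)\pre y$ and $y\notin\IR$, the point $F(x)$ is
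above $y$. Therefore
\[
(-\infty,y]\subset F((-\infty,y'])\qquad\text{and}\qquad
\theta(y')\le\theta(y)-\rho.
\]
Repeat this with $y'$, and so on, until a top reappears modulo $1$. We obtain
a top $y$ and integers $1\le t\le e$ and $k\ge t\rho$ with
$y+k\in F^t((-\infty,y])$. By Lemma~\ref{lem:lr}(a,c),
$c\le\rho\le k/t\le d$. This contradicts (N).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ordered}]
Let $k/t>c$. There are lower cycles of slope less than $k/t$, by
Theorem~\ref{theo:AR}(a). A shortest one is ordered, so it has a visible point
$x_i$. Since $\theta(x_{i+t}-k)<\theta(x_i)$, \eqref{eq:visible} gives
$x_{i+t}\pre x_i+k$. Thus there is a lower cycle of type $(t,k)$, and $F^t-k$
has a left point. By symmetry, $F^t-k$ has a right point whenever $k/t<d$.

Now let $(n,m)$ be the type of a shortest lower cycle of slope less than
$\alpha$. The map $F^n-m$ has a left point and a right point, and hence a
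fixed point. The orbit of this point is a lower cycle of the same type, so it
is ordered by Lemma~\ref{lem:minimal}. The second statement follows by
symmetry.
\end{proof}

\section{Maps without small periods}\label{sec:loop}

The aim of this section is the following result.

\begin{theo}\label{theo:loop}
Let $\Gamma$ be a graph with one loop and at most $e$ endpoints, $e\ge1$. Let
$f\colon\Gamma\to\Gamma$ be a continuous map with no periodic point of period
at most $e^2(e+5)^2$. Then $f$ has degree one and its liftings $F$ are
circle-like. In particular, if $\RotR(F)=[c,d]$, there are
$s_c,s_d\in\IN\cup\{2^\infty\}$ such that
\[
\Per(f)=\Lambda(c,\Sh(s_c))\cup M(c,d)\cup\Lambda(d,\Sh(s_d)).
\]
\end{theo}

Together with Theorem~\ref{theo:AR}(b), it gives a statement whose hypothesis
involves only the rotation interval.

\begin{coro}
Let $F\colon T\to T$ have degree one. If $\RotR(F)$ contains no fraction with
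denominator at most $e^2(e+5)^2$, then the restriction of $F$ to its core is
circle-like. If moreover $F$ lifts a transitive map, then the core is $T$, so
$F$ itself is circle-like.
\end{coro}

The idea of the proof is to find an iterate that moves slowly along the loop.
It yields an interval without branching points that every periodic orbit must
cross in small steps, and there we apply Lemma~\ref{lem:free}.

\subsection{A slow iterate}

Let $f$ be as in Theorem~\ref{theo:loop} and set $K=e(e+5)$. Since $f$ has no
fixed point, its degree is one by the Lefschetz theorem. Fix a lifting $F$. We
choose the origin of $\IR$ at a branching point, if there is one.

Let $\alpha$ be in the rotation interval of $rF|_\IR$. By Dirichlet's theorem
there are integers $a$ and $1\le b\le K$ with $|b\alpha-a|<1/K$. We have
$b\alpha\ne a$ by Theorem~\ref{theo:AR}(c). By symmetry we may assume that
$0<b\alpha-a<1/K$. Set
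\[
H=F^b-a.
\]
For $1\le t\le K$ and $k\in\IZ$ the map $H^t-k$ has no fixed point, because
$bt\le K^2$. An orbit in $\IR$ with rotation number $\alpha$ contains a right
point of $H^t$ and a left point of $H^t-1$. So Lemma~\ref{lem:lr}(b) gives
\begin{equation}\label{eq:slow}
x<rH^t(x)<x+1\qquad(x\in\IR,\ 1\le t\le K).
\end{equation}

\begin{lemm}\label{lem:short}
Let $x\in\IR$ and suppose that $H(x),\dots,H^{e+1}(x)\notin\IR$. Then there
are $1\le i<j\le e+1$ and real points $x'\le x\le x''$ such that
$H^j(x)=H^i(x')=H^i(x'')$.
\end{lemm}

\begin{proof}
Modulo $1$, the set $T\setminus\IR$ is covered by at most $e$ arcs $(r(w),w]$.
So there are $1\le i<j\le e+1$ and $k\in\IZ$ such that one of the points
$H^i(x)$ and $H^j(x)-k$ is above the other. By \eqref{eq:slow}, $k=0$. If
$H^j(x)$ were above $H^i(x)$, then $H^{j-i}$ would have a fixed point by
Lemma~\ref{lem:lr}(b). Thus $H^j(x)$ is below $H^i(x)$, and so it belongs to
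both $H^i((-\infty,x])$ and $H^i([x,+\infty))$.
\end{proof}

For $i\ge0$ set $U_i=H^i((-\infty,0])$ and $\xi_i=\max r(U_i)$. By
\eqref{eq:slow}, the connected sets $U_i$ increase with $i$,
$U_i\cap\IR=(-\infty,\xi_i]$, and $0=\xi_0<\xi_1<\dots<\xi_K<1$.

\begin{lemm}\label{lem:slow}\
\begin{enumerate}[(a)]
\item $rH^t(x)>x$ for all $x\in\IR$ and all $t\ge1$.
\item The $H$-orbit of every periodic point meets $\IR$.
\item Let $x\le0$, $i\ge1$ and $H^i(x)\notin U_{i-1}$. Then
$H^l(x)\in U_l\setminus U_{l-1}$ for $1\le l\le i$, and $H^l(x)\in\IR$ for
some $l$ with $\max(0,i-e)\le l\le i$.
\item $F$ satisfies (P) and (N), and $bc-a>0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Take a counterexample with $t$ minimal. Then $t>K\ge e+1$, and by
minimality none of $H(x),\dots,H^{t-1}(x)$ lies in $\IR$.
Lemma~\ref{lem:short} gives $rH^{t-j+i}(x'')=rH^t(x)\le x\le x''$, which
contradicts the minimality of $t$.

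(b) Suppose that a periodic $H$-orbit $X$, taken modulo $1$, misses $\IR$.
Each top $y$ of $X$ is the image of a point below some top $y'$. So $y$
belongs to both $H([y',+\infty))$ and $H((-\infty,y'])$. Iterating as in
Lemma~\ref{lem:visible}, we find $1\le t\le e$ and $k$ such that $H^t-k$ has a
left point and a right point. Then it has a fixed point, which is impossible.

(c) The first assertion holds because $H(U_{l-1})=U_l$. If the second fails,
then some $w=H^l(x)\in\IR$, with $l+e+1\le i$, is followed by $e+1$ iterates
outside $\IR$. Since $(-\infty,w]\subset U_l$, Lemma~\ref{lem:short} gives
$H^{l+j}(x)\in U_{l+j-1}$ for some $2\le j\le e+1$. This contradicts the first
assertion.

(d) Property (P) follows from (b). By (a), $bc-a\ge0$. If equality held, $H$
would have a true periodic point by Theorem~\ref{theo:AR}(a), against (a) and
(b). Next, (c) and $\xi_K<1$ give
$U_K\subset\bigcup_{l\le e}H^l((-\infty,1])=U_e+1$. That is,
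$H^{K-e}(U_e)\subset U_e+1$. Hence $bd-a\le1/(K-e)<1/e$. So $[c,d]$ lies in
$(\frac ab,\frac ab+\frac1{be})$, which contains no fraction with denominator
at most $e$.
\end{proof}

\subsection{An interval crossed by all periodic orbits}

\begin{lemm}\label{lem:box}
There are consecutive intervals $D_1<\dots<D_5$ in $\IR$, whose union $D$
contains no branching point, with the following properties.
\begin{enumerate}[(a)]
\item Every periodic orbit $X$ of $F$ meets each $D_j$.
\item Suppose that $X$ is ordered, as a lower or as an upper cycle. Let
$x\in X\cap(D_2\cup D_3\cup D_4)$ and $y\in X$. Then $r(y)<x$ if
$\theta(y)<\theta(x)$, $r(y)>x$ if $\theta(y)>\theta(x)$, and $y\in D$ if
$\theta(y)=\theta(x)$.
\end{enumerate}
\end{lemm}

\begin{proof}
There are at most $e-1$ branching points in $(0,1)$, and $K=e(e+5)$. So some
interval $(\xi_m,\xi_{m+e+5}]$ with $m+e+5\le K$ contains none of them. Set
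$D_j=(\xi_{m+e+j-1},\xi_{m+e+j}]$. We claim that
\begin{equation}\label{eq:layers}
U_{m+e+j}\setminus U_{m+e+j-1}=D_j\qquad(1\le j\le5).
\end{equation}
Otherwise the left-hand side contains a point outside $\IR$. By
Lemma~\ref{lem:slow}(c), there are then $l$ with $m+1\le l<m+e+j$ and
$w\in(\xi_{l-1},\xi_l]$ such that $H(w)\notin\IR$. The branching point $rH(w)$
lies in $(w,\xi_{l+1}]$, which contradicts the choice of $m$.

Let $(y_n)_{n\in\IZ}$ be the two-sided $H$-orbit in $X$ of a point $y=y_0$. By
Lemma~\ref{lem:slow}(b,d), $r(y_n)\to\pm\infty$ as $n\to\pm\infty$, and there
is $n_0$ such that $y_{n_0}\in\IR$ and $r(y_n)\le0$ for all $n\le n_0$. Let
$n_j$ be the first $n>n_0$ with $y_n\notin U_{m+e+j-1}$. By \eqref{eq:layers},
$y_{n_j}\in D_j$. This proves (a). Moreover, by Lemma~\ref{lem:slow}(a):
\begin{itemize}
\item if $n<n_1$, then $r(y_n)$ is to the left of $D$;
\item if $n_1\le n\le n_5$, then $r(y_n)\in D$, and so $y_n\in D$;
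\item if $n>n_5$, then $r(y_n)>y_{n_5}$.
\end{itemize}

In (b), the function $\theta$ is non-decreasing on $X\cap\IR$, and
$\theta(y_n)$ is strictly increasing in $n$. In particular
$\theta(y_{n_1})\le\theta(x)\le\theta(y_{n_5})$. If $0<n_1$, then
$\theta(y)<\theta(x)$ and $r(y)<x$. If $0>n_5$, then $\theta(y)>\theta(x)$ and
$r(y)>x$. In the remaining case $y\in D$, and (b) follows from the
monotonicity of $\theta$ on $X\cap\IR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:loop}]
By Lemma~\ref{lem:slow}(d), the results of Section~\ref{sec:cycles} apply. Let
$p/q\in[c,d]$ be in lowest terms and set $G=F^q-p$.

Suppose that $c<p/q<d$. Let $X$ and $X'$ be the lower and the upper ordered
periodic orbits given by Proposition~\ref{prop:ordered} for $p/q$. They are
disjoint. The map $G$ strictly decreases $\theta$ on $X$ and strictly
increases it on $X'$. Take a point of $X'\cap D_3$, and let $u$ and $v$ be the
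nearest points of $X\cap\IR$ on its left and on its right. By
Lemma~\ref{lem:box}(a), $[u,v]\subset D_2\cup D_3\cup D_4$. Let $z$ be the
largest point of $X'\cap(u,v)$. Lemma~\ref{lem:box}(b) gives $rG(u)<u$,
$rG(v)<v$ and $rG(z)>z$. Since $D$ has no branching point, the choice of
$u,v,z$ forces $rG(v)\le u$ and $rG(z)\ge v$. By Lemma~\ref{lem:free}(b) and
\eqref{eq:true}, $\Per(p/q,F)=q\IN$.

Suppose that $p/q\in\{c,d\}$. The set $\Per(p/q,F)$ is not empty, by
Theorem~\ref{theo:AR}(a). Let $X$ be any periodic orbit with rotation number
$p/q$, and let $jq$ be its period. It is ordered by Lemma~\ref{lem:minimal} or
its symmetric version. The map $G$ preserves $\theta$, so the $G$-orbit of a
point of $X\cap D_3$ lies in $D$. By Lemma~\ref{lem:free}(a),
$q\Sh(j)\subset\Per(p/q,F)$. Hence $\Per(p/q,F)$ is $q$ times a Sharkovskii
tail.
\end{proof}

\section{The graph \boldmath$\sigma$}\label{sec:sigma}

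The graph $\sigma$ consists of a circle and a closed segment, attached to the
circle by one endpoint $o$. Our main result is the following.

\begin{theo}\label{theo:sigma}
A subset of $\IN$ is the set of periods of a continuous self map of $\sigma$
if and only if it has one of the following forms, where
$s\in\IN\cup\{2^\infty\}$:
\begin{enumerate}[(I)]
\item $Y\cup\IN_{\ge N}$, with $Y$ a 3-star set and $N\in\IN\cup\{\infty\}$;
\item $C$ or $C\cup\Sh(s)$, with $C$ a circle set;
\item $(\Sh(s)\setminus\{1\})\cup\IN_{\ge N}$, with $N\in\IN$.
\end{enumerate}
\end{theo}

The known part of it is the next theorem. In \cite{LL} it is expressed through
initial segments of the orderings that govern interval maps, maps of the
3-star, and circle maps with a fixed point.

\begin{theo}[Leseduarte and Llibre \cite{LL}]\label{theo:LL}
Consider the continuous maps $f\colon\sigma\to\sigma$ that have a fixed point
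in the circle, or that have a fixed point and send $o$ into the segment. Their
sets of periods are exactly the sets of the form (I).
\end{theo}

The covering of $\sigma$ is $\IR$ with a segment $B_k$ attached at each
$k\in\IZ$. We say that $f$ is \emph{drifting} if it has degree one and has a
lifting $F$ with
\begin{equation}\label{eq:drift}
x<rF(x)<x+1\qquad\text{for all }x\in\IR.
\end{equation}
If $f$ is not drifting, then by the intermediate value theorem $rF(x)=x$ for
some lifting $F$ and some $x\in\IR$. Either $F(x)=x$, or $x\in\IZ$ and
$F(x)\in B_x\setminus\{x\}$. In the latter case, a fixed point of
$\pi_{B_x}F|_{B_x}$ is a fixed point of $F$. So Theorem~\ref{theo:LL} covers
every map that is not drifting. For the other maps we prove the following.

\begin{theo}\label{theo:drift}
Let $f$ be drifting and let $F$ satisfy \eqref{eq:drift}.
\begin{enumerate}[(a)]
\item If $[c,d]$ contains no integer, then the restriction of $F$ to its core
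is circle-like. The set $\Per(f)$ has the form \eqref{eq:circle}, or is the
union of such a set and a Sharkovskii tail.
\item If $[c,d]$ contains an integer, then $\Per(f)$ equals
$\Sh(s)\cup\IN_{\ge N}$ or $(\Sh(s)\setminus\{1\})\cup\IN_{\ge N}$, for some
$s$ and some $N\in\IN$.
\end{enumerate}
\end{theo}

Theorem~\ref{theo:sigma} follows from Theorems~\ref{theo:LL} and
\ref{theo:drift}, together with Examples~\ref{ex:II} and \ref{ex:III}. The
rest of this section is the proof of Theorem~\ref{theo:drift}.

Condition \eqref{eq:drift} is preserved by symmetry, if we add $1$ to the
reflected lifting. It implies that $F(0)\in(0,1)$, and that the rotation
interval of $rF|_\IR$ lies in $(0,1)$. So $[c,d]$ meets $(0,1)$. It also
implies that a real point mapped into $B_k$ lies in $(k-1,k)$.

Parametrise each $B_k$ by a \emph{height} in $[0,1]$, the points of $\IR$
having height $0$. Let $\varphi(y)$ be the height of the image of the point of
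$B_0$ of height $y$. Then $\varphi$ is a continuous interval map with
$\varphi(0)=0$. Its periodic orbits other than $\{0\}$ are exactly the
periodic orbits of $f$ that miss the circle. Let $E$ be their set of periods.
The convex hull of a periodic orbit of $\varphi$ contains a fixed point, so
\begin{equation}\label{eq:E}
E\text{ is empty or a Sharkovskii tail}
\end{equation}
(compare \cite[Theorem~E]{AR2}). All other periodic orbits lie in the core.

\emph{From now on we restrict $F$ to its core.} Thus (P) holds, and $B_k$
denotes the part of the segment at $k$ that lies in the core. Let $h$ be its
height, and let $h_1\le h$ be the largest height of a point of $F(\IR)$.

\subsection{Rotation intervals without integers}

Assume that $[c,d]\subset(0,1)$. Then Section~\ref{sec:cycles} applies with
$e=1$. In view of \eqref{eq:E}, Theorem~\ref{theo:drift}(a) follows from the
next two propositions. In both, $p/q$ is in lowest terms and $G=F^q-p$.

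\begin{prop}
If $c<p/q<d$, then $\Per(p/q,F)=q\IN$.
\end{prop}

\begin{proof}
No map $F-k$ has a fixed point, so $\varphi(y)<y$ on $(0,h]$ by
Lemma~\ref{lem:lr}(b). Hence $h=h_1$. Choose $x_0\in(0,1)$ such that $F(x_0)$
is the highest point of $B_1$. Both $F([0,x_0])$ and $F([x_0,1])$ contain
$B_1$. We claim that there are $x^-\in[x_0,1]$ and $l\ge0$ such that
$x^-,\dots,G^l(x^-)$ lie in $\IR$ and
\begin{equation}\label{eq:down}
x^->G(x^-)>\dots>G^l(x^-)>0\ge rG^{l+1}(x^-).
\end{equation}
Let $X$ be the lower ordered periodic orbit given by
Proposition~\ref{prop:ordered} for $p/q$.

Suppose first that $X\not\subset\IR$. By Lemma~\ref{lem:visible}, its top
$y\in B_1$ is the image of a visible point $x$, and $x\in(0,1)$. Along the
$G$-orbit of $x$ the function $\theta$ decreases strictly to $-\infty$. Since
$X$ is ordered and \eqref{eq:visible} holds, $x$ satisfies \eqref{eq:down}. If
$x\ge x_0$, take $x^-=x$. Otherwise take $x^-\in[x_0,1]$ with $F(x^-)=y$; then
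$x^->x$ and $G(x^-)=G(x)$.

Suppose now that $X\subset\IR$. Consider the non-decreasing map
$F_-(x)=\min\{rF(x'):x'\in\IR,\ x'\ge x\}$. Its rotation number is the left
endpoint of the rotation interval of $rF|_\IR$, and so it lies in $(0,p/q)$.
By \cite[Section~3.7]{ALM}, $F_-$ has an orbit at whose points $F_-=rF$ and
$rF|_\IR$ is not locally constant. At such points $F=rF$, so this is an orbit
of $F$ in $\IR$. Since $F_-\le1$ on $(0,x_0)$, an orbit contained in
$(0,x_0)+\IZ$ could not have positive rotation number. Hence, up to a
translation, our orbit contains a point $x^-\in[x_0,1]$. Its $G$-orbit
decreases to $-\infty$, because $F_-^q(x)<x+p$ for all $x$. The claim is
proved.

By symmetry, there are $x^+\in[0,x_0]$ and $l'\ge0$ such that
\begin{equation}\label{eq:up}
x^+<G(x^+)<\dots<G^{l'}(x^+)<1\le rG^{l'+1}(x^+).
\end{equation}
Clearly $x^+\ne x^-$, so $x^+<x^-$. Since $G$ has degree one, $rG(0)\le0$ or
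$rG(1)\ge1$. By symmetry we assume the former.

Let $u$ be the largest point of $[0,x^+]$ with $rG(u)\le u$. Then $u<x^+$, and
$rG(x)>x$ on $(u,x^+]$. Let $v$ be the last of the points
$x^-,\dots,G^l(x^-)$ that is greater than $u$. Then $rG(v)\le u$, and hence
$v>x^+$. Let $z$ be the last of the points $x^+,\dots,G^{l'}(x^+)$ that is
less than $v$. Then $rG(z)\ge v$ by \eqref{eq:up}. Since
$[u,v]\subset[0,1]$, Lemma~\ref{lem:free}(b) applies.
\end{proof}

\begin{prop}
If $p/q\in\{c,d\}$, then $\Per(p/q,F)$ is $q$ times a Sharkovskii tail.
\end{prop}

\begin{proof}
By symmetry let $p/q=c$. Note that $q\ge2$. Periodic orbits with rotation
number $c$ exist. Let $X$ be one of them, of period $jq$. We must show that
$G$ has true periodic points of all periods in $\Sh(j)$.

By Lemmas~\ref{lem:minimal} and \ref{lem:visible}, $X$ is ordered and meets
$\IR$. Add a constant to $\theta$ so that it vanishes at the least point of
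$X\cap(0,1]$. Each set $X_i=\{x\in X:\theta(x)=i/q\}$, $i\in\IZ$, is a true
periodic orbit of $G$ of period $j$. We have $\theta\le0$ where $r\le0$, and
$\theta\ge1$ on $X\cap(1,+\infty)$. If $X\not\subset\IR$, then by
Lemma~\ref{lem:visible} its top in $B_1$ is the image of a point of
$X\cap(0,1)$. So $\theta\ge c+k-1$ on $X\cap B_k\setminus\IR$. Therefore
\[
X_0\subset\{r\le0\}\cup(0,1]\qquad\text{and}\qquad X_1\subset(0,1]\cup B_1 .
\]
If $X_0\subset(0,1]$, we conclude by Lemma~\ref{lem:free}(a). So we may assume
that there is $w\in X_0+1$ with $w\pre1$. It satisfies $\theta(w)=1$.

The largest point of $X_0\cap\IR$ is a left point of $G$. The map $G$ also has
a right point, for otherwise $rG(x)<x$ on $\IR$, against
Theorem~\ref{theo:AR}(c). So $G$ has a fixed point, and we may assume that
$j\ge3$.

The set $L_0=\bigcup_{i\ge0}G^i([1,+\infty))$ is connected and $G$-invariant.
We claim that it misses $X_1$. Let $x\in X_1$ and write $w=F^t(x)-k$ with
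$t\ge1$. Then $tc-k=1-1/q>0$. If $x\in G^i([1,+\infty))$, then $w$ belongs to
the image of $[w,+\infty)$ under $F^{t+iq}-(k+ip)$. Since $(k+ip)/(t+iq)<c$,
this contradicts Lemma~\ref{lem:lr}(a,c).

Let $L$ be the closure of $L_0$, and let $I\subset(0,1]\cup B_1$ be the
smallest arc containing $X_1\cup\{1\}$. If $x\in L\cap I$, then
$[1,x)\subset L_0$. So $L$ contains at most two points of $X_1$. Since $L$ is
invariant and $X_1$ is a single orbit with $j\ge3$ points, $L\cap X_1$ is
empty.

We have $\pi_I(L)=L\cap I$. Hence $\pi_IG$ induces a continuous map $g$ on the
interval obtained from $I$ by collapsing $L\cap I$ to a point, and this point
is fixed. The set $X_1$ is an orbit of $g$ of period $j$. A periodic orbit of
$g$ whose period is neither $1$ nor $j$ avoids $X_1$ and the collapsed point.
It is an orbit of $G$, because $\pi_I$ maps the complement of $I$ into
$X_1\cup\{1\}$. Sharkovskii's theorem for $g$ ends the proof.
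\end{proof}

\subsection{Rotation intervals containing an integer}

We begin with a simple way to obtain all large periods.

\begin{lemm}\label{lem:tail}
Suppose that $x+1\in F^N((-\infty,x])$ for some $x\in\IR$, and that $F^m-1$
has a left point for every $m\ge N$. Then $\IN_{\ge N}\subset\Per(f)$.
\end{lemm}

\begin{proof}
By \eqref{eq:drift}, $F((-\infty,x])\supset(-\infty,x]$. So
$x+1\in F^m((-\infty,x])$ for all $m\ge N$. By Lemma~\ref{lem:lr}(a,b) there
is $y$ with $F^m(y)=y+1$, and such a point has period exactly $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:drift}(b)]
The sets $\IN$ and $\IN_{\ge2}$ have the required form, so we assume that
$\IN_{\ge2}\not\subset\Per(f)$.

Let $\beta$ be the largest zero of $\varphi$ in $[0,h]$. If $\beta>0$, then
$\varphi<\beta$ on $[0,\beta]$, since otherwise $\varphi$ would have all
periods. It follows that $\beta\le h_1$. Indeed, if $\beta>h_1$, the points of
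height at most $\max(h_1,\max_{[0,\beta]}\varphi)<h$ would form a closed
invariant set containing $\IR$ and smaller than the core. Finally, by
connectedness, the points of $B_0$ of height greater than $\beta$, if any, are
all mapped into a single segment $B_\kappa$.

\smallskip\noindent\textbf{Step 1.} \emph{We have $-1<rF(y)<2$ for all
$y\in B_0$.}

Suppose not. By symmetry and connectedness, we may assume that $F(y)=0$ for
some $y\in B_1$. The height of $y$ is positive and at most $\beta\le h_1$. So
$y=F(x)$ with $x\in(0,1)$. Set $I=[0,x]$, $I'=[x,1]$ and $J=[1,y]$. Then
\[
F(I)\supset[F(0),1]\cup J,\qquad F(I')\supset J,\qquad F(J)\supset I\cup I'.
\]
These arcs have no branching point in their interiors. So every loop of
coverings among them is followed by a true periodic orbit. Such an orbit
avoids $1$, because $F(1)\in(1,2)$.

An orbit that follows the loop $I'J(IJ)^i$, $i\ge0$, also avoids $x$, because
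$F^3(x)=F(0)\notin J$. Its itinerary is thus unambiguous, and its period is
$2i+2$. If $F(0)\le x$, we also have the loops $II'J(IJ)^i$. The times of the
visits to $J$ show that they give the periods $2i+3$. If $F(0)>x$, then
$F((-\infty,x])\ni1$ and $F(1)>x+1$, so $x+1\in F^2((-\infty,x])$. The point
of period $2$ in $I'$ is a left point of every $F^m-1$, and
Lemma~\ref{lem:tail} applies with $N=2$. In both cases
$\IN_{\ge2}\subset\Per(f)$, a contradiction.

\smallskip
Set $A_k=(k-1,k]\cup B_k$. By \eqref{eq:drift} and Step~1, every orbit visits
the sets $A_k$ in non-decreasing order of $k$. So $c\ge0$ and, by symmetry,
$d\le1$. Again by symmetry, we may assume that $c=0$. Recall that $d>0$.

\smallskip\noindent\textbf{Step 2.} \emph{The set $\Per(0,F)\cup\{1\}$ is a
Sharkovskii tail.}

Up to a translation, every true periodic orbit lies in $A_0$. Consider the arc
$A=[-1,0]\cup B_0$ and the interval map $g=\pi_AF|_A$. We have
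$F(A)\subset A_0\cup\{r>0\}$, and $\pi_A$ sends $\{r>0\}$ to $0$. Also
$g(0)=0$, while $0$ is not a true periodic point of $F$. So the periodic
orbits of $g$ other than $\{0\}$ are exactly the true periodic orbits of $F$
in $A_0$. Thus $\Per(0,F)\cup\{1\}=\Per(g)$.

\smallskip\noindent\textbf{Step 3.} \emph{For every $m\ge1$, the map $F^m-1$
has a left point.}

Take a periodic orbit with rotation number in $(0,1/(m+1))$. It stays in some
$A_k$, say $A_0$, for more than $m+1$ consecutive times. Let $w$ be the first
point of this stay. If $w\in\IR$, then $w$ is a left point of $F^m-1$. If
$w\in B_0$ has height at most $h_1$, then $w=F(x)$ with $x\in(-1,0)$, and $x$
is a left point of $F^m-1$.

Suppose that the height of $w$ exceeds $h_1$. Then the previous point of the
orbit is not in $\IR$. By Step~1 it lies in $B_{-1}$. Its height exceeds
$\beta$, because $\varphi\le\beta\le h_1$ on $[0,\beta]$. So $\kappa=1$. But
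then $F(w)\in B_1$, whereas $F(w)\in A_0$. Hence this case does not occur.

\smallskip
To conclude, let $N$ be the least period of a periodic point $x\in\IR$ with
positive rotation number. It exists by Theorem~\ref{theo:AR}(a), and
$F^N(x)\ge x+1$. By Step~3 and Lemma~\ref{lem:tail},
$\IN_{\ge N}\subset\Per(f)$. Therefore
\[
\Per(f)=E\cup\Per(0,F)\cup\IN_{\ge N},
\]
and the result follows from \eqref{eq:E} and Step~2.
\end{proof}

\section{Examples}\label{sec:ex}

The first two examples complete the proof of Theorem~\ref{theo:sigma}.

\begin{exem}\label{ex:II}
\emph{Every set of the form (II) occurs.}

Let $g_0$ be a degree one circle map with $\Per(g_0)=C$. Composing it with the
retraction of $\sigma$ onto the circle gives the set $C$. To get
$C\cup\Sh(s)$, identify the segment with $[0,1]$, where $o=0$. Let $f=g_0$ on
the circle. On $[1/2,1]$ let $f$ be a self map with set of periods $\Sh(s)$.
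Map $[0,1/2]$ homeomorphically onto an arc from $f(o)$ to $f(1/2)$. The map
$f$ is increasing on $(0,1/2)\cap f^{-1}((0,1/2))$, so any further periodic
point is fixed.
\end{exem}

\begin{exem}\label{ex:III}
\emph{Every set of the form (III) occurs.}

If $N=1$ the set is $\IN$. If $s=1$ and $N\ge2$, it is the circle set $M(c,d)$
for any irrationals $c\in(0,\frac1{2N})$ and $d\in(\frac1N,\frac1{N-1})$. So
let $s\ne1$ and $N\ge2$.

Let $V\colon[0,1]\to[0,1]$ satisfy $V(0)=V(1)=0$, $V(1/2)=1$ and $V=2/3$ on
$P=[0.65,0.7]$, and let it be affine in between. It has all periods. It has
finitely many orbits of each period, because it expands outside $P$. We
truncate it in the usual way (see \cite{ALM,BH}). For $s\in\IN$, let
$\lambda(s)$ be the least maximum of an orbit of period $s$, and let
$\lambda(2^\infty)=\sup_i\lambda(2^i)$. With $\lambda=\lambda(s)$, the map
$g=\min(V,\lambda)$ has set of periods $\Sh(s)$. The interval
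$J=[V(\lambda),\lambda]$ is $g$-invariant and contains all periodic orbits
except $\{0\}$. Its only fixed point is $2/3$, and $g(x)>x$ for $x\in J$ with
$x<2/3$. An orbit of period $2$ has one point on each side of $P$, so $P$ lies
in the interior of $J$.

Identify $J$ with the arc $[-1/2,0]\cup B_0$, so that its left endpoint
becomes $-1/2$ and the fixed point becomes $0$. Choose
$0=a_0<a_1<\dots<a_{N-1}<1/2$ and set $a_N=1$. Define a continuous map $F$ of
degree one as follows:
\begin{itemize}
\item $F=g$ on the closure of $J\setminus P$;
\item $F(P)=[0,a_1]$ and $F(0)=a_1$;
\item $F$ maps $[a_i,a_{i+1}]$ affinely and increasingly onto
$[a_{i+1},a_{i+2}]$, for $0\le i\le N-2$;
\item $F$ maps $[a_{N-1},1/2]$ monotonically onto the arc from $1$ to
$F(-1/2)+1$.
\end{itemize}
Then \eqref{eq:drift} holds. Every orbit meets $J+\IZ$. An orbit can leave $J$
only by falling into $(0,a_1]$, and it then spends at least $N-1$ steps
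outside $J+\IZ$. Every orbit that meets $P$ does leave $J$. So a periodic
orbit either has period at least $N$, or is a non-fixed periodic orbit of $g$.
All orbits of the latter kind are orbits of $F$. Finally, $F^N(0)=1$, and a
real point of period $2$ of $g$ is a left point of every $F^m-1$. By
Lemma~\ref{lem:tail}, the set of periods is
$(\Sh(s)\setminus\{1\})\cup\IN_{\ge N}$.
\end{exem}

\begin{rema}
For $s=2$ and $N=5$ we get the set $\{2,5,6,7,\dots\}$. It contains the set of
periods of no tree map, since it does not contain $1$. Nor is it the set of
periods of a circle map. Such a map would have degree one and, up to an
integer, rotation interval inside $(1/3,2/3)$. Its orbits of period $6$ would
then have rotation number $1/2$, and they would force the period $4$.

Conjecture~A of \cite{AR2} proposes that the sets of periods of degree one
maps of $\sigma$ with $\RotR(F)=[c,d]$ are exactly the sets
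$\Lambda(c,Y_c)\cup M(c,d)\cup\Lambda(d,Y_d)$, where $Y_c$ and $Y_d$ are
3-star sets. Its authors suspected that it might not be entirely true. Both
inclusions fail. The map just described has $c=0$, $d<1$ and no fixed point.
Conversely, by Theorem~\ref{theo:drift}(a), no map with $c=d=1/2$ has
$\Lambda(1/2,\{1,3\})=\{2,6\}$ as its set of periods.
\end{rema}

\begin{exem}\label{ex:resonant}
\emph{For $e\ge2$, the bound in Theorem~\ref{theo:loop} cannot be replaced by
$e-1$. Arbitrarily many elements of $M(c,d)$ may then be missing, with the
graph and the rotation interval fixed.}

Let $m\ge2$ and $L=em-1$. In the covering of $\sigma$, choose points
$y_1,\dots,y_L\in B_0$ of increasing positive heights, $y_L$ being the
endpoint. Let $\Phi$ be the degree one map with
\[
\Phi(0)=0,\quad \Phi(1/2)=y_1,\quad \Phi(y_i)=y_{i+1}\ (i<L),\quad
\Phi(y_L)=m+1/2,
\]
which is injective on each of the arcs determined by these points and their
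translates. An orbit can leave $[0,1)\cup B_0$ only from $(y_{L-1},y_L]$, and
it then lands in $[1,m+1/2]$. From $\IR$ it needs at least $L$ steps to reach
$(y_{L-1},y_L]+\IZ$ again. Since $0$ is fixed and $\Phi^{L+1}(1/2)=m+1/2$, we
get $\RotR(\Phi)=[0,1/e]$. Also, every periodic orbit with non zero rotation
number has period greater than $L$.

Now consider $\Phi+1$ modulo the translation by $e$. It defines a map of a
circle with $e$ segments attached, with rotation interval
$[c,d]=[\frac1e,\frac1e+\frac1{e^2}]$. Its periodic orbits of period at most
$L$ have rotation number $1/e$, so their periods are multiples of $e$. On the
other hand $M(c,d)$ contains all integers greater than $e^2$, and $L$ can be
arbitrarily large.
\end{exem}

We do not know the optimal bound in Theorem~\ref{theo:loop}.

\begin{thebibliography}{99}

\bibitem{AJM} Ll.~Alsed\`a, D.~Juher and P.~Mumbr\'u. Periodic behavior on
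trees. \emph{Ergodic Theory Dynam. Systems}, 25(5):1373--1400, 2005.

\bibitem{ALMY} Ll.~Alsed\`a, J.~Llibre and M.~Misiurewicz. Periodic orbits of
maps of $Y$. \emph{Trans. Amer. Math. Soc.}, 313(2):475--538, 1989.

\bibitem{ALM} Ll.~Alsed\`a, J.~Llibre and M.~Misiurewicz. \emph{Combinatorial
dynamics and entropy in dimension one}. World Scientific, 1993.

\bibitem{AR} Ll.~Alsed\`a and S.~Ruette. Rotation sets for graph maps of
degree~1. \emph{Ann. Inst. Fourier}, 58(4):1233--1294, 2008. arXiv:1901.01524.

\bibitem{AR2} Ll.~Alsed\`a and S.~Ruette. On the set of periods of sigma maps
of degree~1. \emph{Discrete Contin. Dyn. Syst.}, 35(10):4683--4734, 2015.

\bibitem{Bal} S.~Baldwin. An extension of \v{S}arkovski\u{\i}'s theorem to the
$n$-od. \emph{Ergodic Theory Dynam. Systems}, 11(2):249--271, 1991.

\bibitem{Blo} L.~Block. Periods of periodic points of maps of the circle which
have a fixed point. \emph{Proc. Amer. Math. Soc.}, 82(3):481--486, 1981.

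\bibitem{BGMY} L.~Block, J.~Guckenheimer, M.~Misiurewicz and L.~S. Young.
Periodic points and topological entropy of one dimensional maps. In
\emph{Global Theory of Dynamical Systems}, Lecture Notes in Math. 819, pages
18--34. Springer, 1980.

\bibitem{Blokh} A.~M. Blokh. The spectral decomposition, periods of cycles and
Misiurewicz conjecture for graph maps. In \emph{Ergodic Theory and Related
Topics III}, Lecture Notes in Math. 1514, pages 24--31. Springer, 1992.

\bibitem{BH} K.~Burns and B.~Hasselblatt. The Sharkovsky theorem: a natural
direct proof. \emph{Amer. Math. Monthly}, 118(3):229--244, 2011.

\bibitem{LL} M.~C. Leseduarte and J.~Llibre. On the set of periods for
$\sigma$ maps. \emph{Trans. Amer. Math. Soc.}, 347(12):4899--4942, 1995.

\bibitem{Mis} M.~Misiurewicz. Periodic points of maps of degree one of a
circle. \emph{Ergodic Theory Dynam. Systems}, 2(2):221--227, 1982.

\bibitem{Ru1} S.~Ruette. Rotation set for maps of degree 1 on the graph sigma.
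arXiv:0712.3815.

\bibitem{Ru2} S.~Ruette. Rotation set for maps of degree 1 on sun graphs.
arXiv:1901.01526.

\bibitem{Sha} A.~N. Sharkovskii. Co-existence of cycles of a continuous
mapping of the line into itself. \emph{Ukrain. Mat. Zh.}, 16:61--71, 1964.

\end{thebibliography}
\end{document}
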